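\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathscr G_K}
\newcommand{\rg}{\operatorname{R\Gamma}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\eh}{\mathrm{\acute eh}}
\newcommand{\ket}{\mathrm{k\acute et}}
\newcommand{\proket}{\mathrm{prok\acute et}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\BB}{\mathbb B_{\dR}}
\newcommand{\B}{B_{\dR}}
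\newcommand{\tO}{\widetilde\Omega}
\newcommand{\DB}{\underline\Omega}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Pro-Kummer \'etale cohomology without log smoothness]{The pro-Kummer \'etale cohomology of $\mathbb B_{\mathrm{dR}}$ without log smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the pro-Kummer \'etale cohomology of $\BB^+$ and $\BB$ on an arbitrary fs log rigid analytic variety over a discretely valued $p$-adic field, in terms of a logarithmic Du Bois complex. For every proper fs log rigid analytic variety over a complete algebraically closed extension of $\Q_p$, we construct a finite free $\B^+$-cohomology, compare it with Kummer \'etale cohomology, and show that the Hodge--Tate and Hodge--de Rham spectral sequences degenerate. Among varieties of pure log dimension, the usual log de Rham complex gives the same answer exactly for those that are reduced and have locally free log differentials.
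\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $K$ is a complete discretely valued extension of $\Q_p$ with perfect residue field, $\G$ is its absolute Galois group, and $C$ is a complete algebraically closed extension of $\Q_p$. Whenever $\G$ acts, $C$ is the completion of $\overline K$. A \emph{log variety} is a rigid analytic variety with a fine saturated log structure. It may be singular or non-reduced, and its log structure may be nontrivial everywhere.

\subsection{Background}

The de Rham comparison theorem for smooth proper rigid varieties is due to Scholze \cite{Sch13} over $K$, and to Bhatt--Morrow--Scholze \cite{BMS1} over $C$. Normal crossing boundaries were added in \cite{DLLZb} and \cite{LP}, and Bosco \cite{Bos21} removed properness. Shao proved the following.

\begin{thm}[{\cite[Theorems 1.2 and 1.4]{Shao}}]\label{shao}
If $X$ is log smooth over $K$, there is a filtered quasi-isomorphism
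$\rg_{\proket}(X_C,\BB)\simeq \rg(X,\Omega_X^{\bullet,\log}\otimes_K\B)$.
If $X$ is proper and log smooth over $C$, its log de Rham cohomology deforms to a $\B^+$-lattice in $H^*_{\ket}(X,\Q_p)\otimes\B$, and its Hodge--de Rham and Hodge--Tate spectral sequences degenerate.
\end{thm}

Some cases outside the log smooth one have been studied. Singular varieties with trivial log structure are treated by Guo \cite{Guo} and Bosco \cite{Bos23} using the \'eh topology. Strata of normal crossing divisors, with the induced log structure, occur in \cite{DLLZb,LLZ}, and varieties smooth over a log point occur in \cite{DY}. For arbitrary log varieties, Shao \cite{Shao26} proves that the cohomology of $\OO^+/p$ is almost invariant under log blow-ups. Over the complex numbers, Kato--Nakayama \cite{KN} prove a de Rham theorem in the ideally log smooth case, and Shuklin \cite{Shu} attaches a motive to an arbitrary fs log scheme.

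We remove log smoothness from both parts of Theorem \ref{shao}. Resolving the underlying space does not reduce the problem to the known cases, because it does not make the log structure log smooth. Moreover, the degeneration statement is false for $\Omega^{\bullet,\log}$ already for a log structure on $\mathbb P^1$ (Remark \ref{example}).

\subsection{The cohomology of $\mathbb B_{\mathrm{dR}}$}

Call a log form \emph{negligible} if it vanishes on every smooth variety over $X$ along which $\Mb_X=\M_X/\OO_X^\times$ is locally constant. Let $\Omega^\bullet_{\eh}$ be the \'eh sheafification of log forms modulo negligible forms. Its derived direct image $\DB_X^\bullet$ on $X_{\et}$ is the \emph{log Du Bois complex}, and we put $\rg_{\dR}(X)=\rg(X,\DB_X^\bullet)$. The complexes $\DB^i_X$ have coherent cohomology. Our first theorem is the following; Theorem \ref{coeff} adds coefficients in filtered log connections.

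\begin{thm}\label{A}
Let $X$ be any log variety over $K$. There are natural $\G$-equivariant quasi-isomorphisms of condensed complexes
\begin{align*}
\rg_{\proket}(X_C,\BB)&\simeq \rg(X_{\eh},\Omega^\bullet_{\eh}\otimes_K\B),\\
\rg_{\proket}(X_C,\fil^r\BB)&\simeq \fil^r(\rg_{\dR}(X)\otimes_K\B)\qquad(r\in\Z),
\end{align*}
and the first one respects the filtrations.
\end{thm}

The next theorem says when the usual log de Rham complex suffices. We say that $X$ has \emph{pure log dimension} $d$ if, for each $r$, the locus where $\Mb_X^{\gp}$ has rank $r$ is empty or of pure dimension $d-r$.

\begin{thm}\label{sharp}
For a log variety $X$ over $K$ or $C$, consider the conditions:

{\rm(a)} $X$ is reduced and $\Omega_X^{1,\log}$ is locally free;

{\rm(b)} $\Omega_X^{i,\log}\to\DB_X^i$ is a quasi-isomorphism for all $i$.

\noindent Then {\rm(a)} implies {\rm(b)}, and the converse holds if $X$ has pure log dimension. Over $K$, condition {\rm(b)} holds if and only if $\Omega^{\bullet,\log}(U)\otimes_K\B\to\rg_{\proket}(U_C,\BB)$ is a filtered quasi-isomorphism for every affinoid open $U\subset X$.
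\end{thm}

Log smooth varieties satisfy (a), as do all reduced unions of closed strata in them. The dimension hypothesis in the converse cannot be dropped (Remark \ref{diagonal}).

\subsection{$B_{\mathrm{dR}}^+$-cohomology and degeneration}

\begin{thm}\label{B}
Let $X$ be any proper log variety over $C$. There are finite free filtered $\B^+$-modules $H^m_{\B^+}(X)$ with $H^m_{\B^+}(X)/t=H^m_{\dR}(X)$, and canonical filtered isomorphisms
$$H^m_{\ket}(X,\Q_p)\otimes_{\Q_p}\B\simeq H^m_{\B^+}(X)\otimes_{\B^+}\B .$$
Moreover:

{\rm(i)} The spectral sequence $E_1^{ij}=H^j(X,\DB^i_X)\Rightarrow H^{i+j}_{\dR}(X)$ degenerates at $E_1$.

{\rm(ii)} The spectral sequence $E_2^{ji}=H^j(X,\DB^i_X)(-i)\Rightarrow H^{i+j}_{\ket}(X,\Q_p)\otimes C$ degenerates at $E_2$.

{\rm(iii)} If $X=X_{0,C}$ with $X_0$ proper over $K$, then $H^m_{\B^+}(X)=H^m_{\dR}(X_0)\otimes_K\B^+$, and $H^m_{\ket}(X,\Q_p)$ is a de Rham representation with associated filtered vector space $H^m_{\dR}(X_0)$.
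\end{thm}

There are three steps. First, we compute the cohomology of $\hO$ for log structures given by arbitrary monomials on a smooth variety. Second, we construct the period map as a connective cover for the Beilinson $t$-structure of \cite{BMS2}, so that no Poincar\'e lemma is needed. Third, we use the conic bundles $uv=\alpha(m)$, where $\alpha:\M\to\OO$ is the structure map, to realize the Kummer \'etale and Hodge cohomology of $X$ as shifted direct summands of the cohomology of a proper variety \emph{with trivial log structure}. Degeneration then follows from Guo's theorem, and the log structure is never lifted to $\B^+/t^2$.

The use of \'eh descent and of $L\eta_t$ follows \cite{Guo,Bos23}. Discarding the forms that vanish along strata is an idea that goes back to Ferrari \cite{Fer} for complex spaces.

\subsection*{Notation and conventions}

The letter $L$ stands for $K$ or $C$. As in \cite{Shao}, varieties are separated and countable at infinity. Our reference for log adic spaces is \cite{DLLZa}. A toric monoid is a sharp fs monoid, and toric charts exist \'etale locally. Unless stated otherwise, a variety over a log variety carries the pulled back log structure. Cohomology of $\hO$ and of period sheaves is pro-Kummer \'etale cohomology, and we omit the subscript.

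Cohomology complexes are condensed, and tensor products over $L$ are solid. We use the following facts from \cite[Appendix A]{Bos21}. Fr\'echet spaces over $K$ are flat. Their tensor product is the completed one, and it commutes with countable products of Fr\'echet spaces. An exact complex of Fr\'echet spaces is exact as a condensed complex. Derived categories are $\infty$-categories, and algebras in them are $E_\infty$-algebras.

\section{The logarithmic Du Bois complex}

The sheaf $\Omega_X^{1,\log}$ is the quotient of $\Omega^1_X\oplus(\OO_X\otimes\M_X^{\gp})$ by the relations $d\alpha(m)=\alpha(m)\dlog m$. Call a log variety $S$ \emph{smooth hollow} if its underlying variety is smooth and $\Mb_S$ is locally constant. Then $\Omega_S^{1,\log}$ is an extension of $\OO_S\otimes\Mb_S^{\gp}$ by $\Omega_S^1$, so it is a vector bundle.

The site $X_{\eh}$ of \cite{Guo} consists of the varieties over $X$. Its topology is generated by \'etale coverings, finite universal homeomorphisms, and the maps $\mathrm{Bl}_ZU\sqcup Z\to U$.

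\begin{defn}
A form in $\Omega^{i,\log}(U)$ is \emph{negligible} if its pullback is zero along every strict morphism $S\to U$ with $S$ smooth hollow. These forms make up a differential ideal, and $\tO^\bullet(U)$ denotes the quotient. Let $\Omega^\bullet_{\eh}$ be the sheafification of $\tO^\bullet$ on $X_{\eh}$, with the stupid filtration. For $\pi:X_{\eh}\to X_{\et}$, put $\DB_X^i=R\pi_*\Omega^i_{\eh}$ and $\DB_X^\bullet=R\pi_*\Omega^\bullet_{\eh}$.
\end{defn}

For the trivial log structure these are Guo's sheaves, since a smooth variety then has no nonzero negligible forms. We use two of his theorems.

\begin{thm}[\cite{Guo}]\label{guo}
Let $W$ be a variety over $C$ with trivial log structure.

{\rm(i)} If $W$ is smooth, then $\DB^i_W=\Omega^i_W$.

{\rm(ii)} If $W$ is proper, then $\sum_{i+j=m}\dim_CH^j(W,\DB_W^i)=\dim_{\Q_p}H^m_{\et}(W,\Q_p)$ for all $m$.
\end{thm}

\begin{rem}\label{example}
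Give $\mathbb P^1$ the log structure that is trivial away from $0$ and has the chart $\N\to\OO$, $1\mapsto x^2$, near $0$. Let $\delta$ be the $\dlog$ of the generator. The only relation is $x(2dx-x\delta)=0$. So $\omega=2dx-x\delta$ is a global negligible form supported at $0$, and $d\omega=-dx\wedge\delta$ generates $\Omega^{2,\log}\simeq\OO/x$. Hence the Hodge--de Rham spectral sequence of $\Omega^{\bullet,\log}$ does not degenerate at $E_1$.
\end{rem}

\begin{defn}
Let $P$ be a toric monoid, and let $\phi:P\to\Z[x_1,\dots,x_d]$ be a homomorphism of multiplicative monoids whose values are monomials $x^w$ or $0$. Let $\mathbb D^d_\phi$ be the closed unit polydisc with the log structure defined by $\phi$. An affinoid log variety $Y$ is \emph{small} if it has a strict \'etale map to some $\mathbb D^d_\phi$. A log variety is \emph{monomial} if it is \'etale locally small.
\end{defn}

Note that $\mathbb D^d_\phi$ is defined over $\Q_p$. For $Y$ small and $I\subset\{1,\dots,d\}$, put $Y_I=\{x_j=0\text{ for }j\in I\}$. Let $Y_I^\circ\subset Y_I$ be the locus where $g_I=\prod_{j\notin I}x_j$ is invertible. It is smooth hollow with $\Mb=P/P_I$, where $P_I$ is the face of those $a$ for which $\phi(a)$ is a monomial in the $x_j$, $j\notin I$.

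\begin{lem}\label{strata}
A form on a small $Y$ is negligible if and only if it vanishes on every $Y_I^\circ$. On a monomial $Y$, the modules $\tO^i(U)$, for small $U\in Y_{\et}$, form a coherent sheaf $\tO^i_Y$ whose formation commutes with extension of $L$.
\end{lem}

\begin{proof}
If $S\to Y$ has $S$ connected and smooth hollow, a dense Zariski open subset of $S$ maps into one $Y_I^\circ$. As $\Omega_S^{i,\log}$ is a vector bundle, the first claim follows. So the negligible forms are the kernel of
$$\Omega^{i,\log}(Y)\to\bigoplus_I\Omega^{i,\log}(Y_I)[1/g_I].$$
This kernel commutes with the flat base changes in the second claim.
\end{proof}

\begin{lem}\label{resolution}
Let $X$ be a quasi-compact log variety.

{\rm(i)} There is a proper \'eh covering $Y\to X$ with $Y$ monomial.

{\rm(ii)} Given a toric chart $P\to\M_X$ and $f_1,\dots,f_s\in\OO(X)$, there is an \'eh covering of $X$ by small affinoids on which $\phi$ comes from the given chart modified by units, and each $f_k$ is zero or a unit times a monomial.
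\end{lem}

\begin{proof}
We use induction on $\dim X$. This lets us pass to the reduction and blow up nowhere dense centers. By resolution of singularities \cite{Tem}, we may assume that $X$ is smooth and connected. The loci where the rank of $\Mb^{\gp}$ is at least $r$ are Zariski closed, as one sees in charts. So the rank is constant, and the nonzero $f_k$ are invertible, outside a nowhere dense Zariski closed $Z$. By embedded resolution \cite{Tem}, we may assume that $Z$ is a strictly normal crossing divisor.

Pass to a connected \'etale affinoid with a toric chart $P$ and an \'etale map $x$ to $\mathbb D^d$ such that $Z\subset\{x_1\cdots x_d=0\}$. Let $F\subset P$ be the face of those $a$ with $\alpha(a)\neq0$. At a point outside $Z$, the elements mapping to units form a face of $F$ of the same rank as $F$, hence all of $F$. After further localization we can therefore write $\alpha(a)=u(a)x^{w(a)}$ for $a\in F$, with homomorphisms $u:F\to\OO^\times$ and $w:F\to\N^d$, and similarly for the nonzero $f_k$. Since $P^{\gp}/F^{\gp}$ is free, $u$ extends to $P^{\gp}$. Dividing the chart by $u$ makes the affinoid small.
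\end{proof}

By the usual inductive construction, a quasi-compact $X$ has an \'eh hypercovering by monomial varieties proper over $X$. Also, every hypercovering of a log variety is refined by a \emph{small hypercovering}, whose terms are countable disjoint unions of small affinoids (finite unions in the quasi-compact case). By the comparison lemma and Verdier's hypercovering theorem, hypersheaves on $X_{\eh}$ are the same as presheaves on the small affinoids over $X$ that satisfy descent for small hypercoverings.

\section{Period sheaves}

\subsection{Passage to the \'etale site}

Let $X$ be a quasi-compact log variety over $C$. A \emph{constructible system} on $X$ is an inverse system $F=(F_n)$ of bounded Zariski-constructible complexes of $\Z/p^n$-modules on $X_{\et}$, with $F_{n+1}\otimes^L\Z/p^n\simeq F_n$. For quasi-compact $U\to X$, put
$$\Phi(U,F)=\big(R\varprojlim_n\rg(U_{\et},F_n|_U\otimes_{\Z/p^n}\OO_U^+/p^n)\big)[1/p].$$
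The limit is the condensed limit of discrete complexes. A sheaf $F$ of torsion-free abelian groups stands for the system $(F/p^n)$. For $\epsilon:X_{\ket}\to X_{\et}$, put $\Psi_X=(R\epsilon_*\Z/p^n)$. Write $\kappa(m)\in H^1_{\ket}(X,\Z_p(1))$ for the Kummer class of $m\in\M^{\gp}(X)$. We use the following results.

\begin{enumerate}
\item[(F1)] Products of Kummer classes give $R^q\epsilon_*\Z/p^n\simeq\bigwedge^q\Mb_X^{\gp}\otimes\Z/p^n(-q)$, and $R\epsilon_*(\OO^+/p^n)=R\epsilon_*\Z/p^n\otimes\OO^+/p^n$. See \cite[Lemmas 4.4.29 and 4.5.8]{DLLZa} and \cite[\S4.1]{Shao26}.
\item[(F2)] Zariski-constructibility is \'etale local. Proper direct images preserve it, and on such complexes they commute with base change \cite[Theorems 3.5, 3.10 and 3.15]{BH}.
\item[(F3)] For $f$ proper and $F_n$ Zariski-constructible, $Rf_*F_n\otimes\OO^+/p^n\to Rf_*(F_n\otimes\OO^+/p^n)$ is an almost isomorphism. For constant sheaves this is \cite[Theorem 3.17]{Sch13b} on geometric stalks. Finite direct images of constant sheaves generate the category \cite[Proposition 3.6]{BH}, which gives the general case.
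\item[(F4)] For a smooth affinoid $U$ with trivial log structure, there is a natural isomorphism of graded $\OO(U)$-algebras $\bigoplus\Omega^a(U)\simeq\bigoplus H^a(U,\hO(a))$ with $\dlog u\mapsto\kappa(u)$. See \cite[Proposition 3.23, Lemma 3.24]{Sch13b}, and \cite{Bos21} for the condensed structure.
\end{enumerate}

By (F1), $\Psi_X$ is a constructible system and commutes with strict pullback. A map of constructible systems is an isomorphism if it is so at all classical points.

\begin{lem}\label{formal}
{\rm(i)} We have $\rg(U,\hO)=\Phi(U,\Psi_X)$. For $f:U'\to U$ proper, $\Phi(U',F)=\Phi(U,Rf_*F)$.

{\rm(ii)} The cohomology of $\hO$ and of $\fil^r\BB$ satisfies \'eh hyperdescent, over $C$ and over $K$.

{\rm(iii)} If $X$ is proper, then $\rg_{\ket}(X,\Q_p)$ is perfect and $\rg(X,\BB^+)=\rg_{\ket}(X,\Q_p)\otimes\B^+$.
\end{lem}

\begin{proof}
(i) Almost acyclicity on log affinoid perfectoids \cite[Theorem 5.4.3]{DLLZa} gives $\rg(U,\hO)=(R\varprojlim\rg(U_{\ket},\OO^+/p^n))[1/p]$. Now use (F1). The second claim is (F3).

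(ii) Let $f_\bullet$ be the \v Cech nerve of a proper surjection. The map $F_n\to\operatorname{Tot}Rf_{\bullet*}f_\bullet^*F_n$ is an isomorphism: by (F2) this can be checked over a classical point, where $f$ has a section. By (i), $\rg(-,\hO)$ satisfies descent for proper surjections. It also satisfies \'etale descent and lies in $D^{\geq0}$, so it is an \'eh hypersheaf. For $\fil^r\BB$, use completeness and $\gr^r\BB=\hO(r)$. Over $K$, apply $\rg(\G,-)$.

(iii) Apply (F2) and (i) to $X\to\Sp C$, and then use $t$-adic completeness.
\end{proof}

\subsection{Local study of $\widehat{\mathcal O}$}

Fix a small $Y$ over $C$. A \emph{cubical diagram} $F$ consists of finite free abelian groups $F_I$, for $I\subset\{1,\dots,d\}$, with transitive maps $F_J\to F_I$ for $I\subset J$. It is a sheaf on the finite space of subsets. Pulling back along $y\mapsto\{j:x_j(y)=0\}$ gives a sheaf on $Y$, also denoted by $F$, which is constant with value $F_I$ on $Y_I^\circ$. Examples are $\bigwedge^q\Mb_Y^{\gp}$, with $F_I=\bigwedge^q(P^{\gp}/P_I^{\gp})$, and the constant sheaf $\Z_Z$ on a union $Z$ of closed strata $Y_I$.

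\begin{lem}\label{cubical}
For each $a$, the functor $F\mapsto H^a\Phi(Y,F)$ takes short exact sequences of cubical diagrams to short exact sequences of finite $\OO(Y)$-modules, with their Banach topology. The map $H^a\Phi(Y,F)\to\prod_SH^a\Phi(S,F)$ is injective, where $S$ runs over the connected affinoid opens of the $Y_I^\circ$.
\end{lem}

\begin{proof}
For $w\in\N^d$ put $I(w)=\{j:w_j=0\}$. Define an exact functor by
$$E^a(F)=\OO(Y)\otimes_{C[x]}\bigoplus_{w\in\N^d}\ \bigoplus_{\substack{|A|=a\\ A\cap I(w)=\emptyset}}F_{I(w)}\otimes C\cdot x^w\dlog x_A .$$
Here $\dlog x_A=\bigwedge_{j\in A}\dlog x_j$, and $x_j$ acts through the map $F_{I(w)}\to F_{I(w+e_j)}$. Exactness holds because $\OO(Y)$ is flat over $C[x]$.

The $x^w\dlog x_A$ are a basis of the polynomial $a$-forms. Those with $I\subset I(w)$ restrict to a basis on $\{x_j=0,\ j\in I\}$, and the others restrict to zero. Hence
$$E^a(\Z_{Y_I})=\Omega^a(Y_I)=H^a\Phi(Y,\Z_{Y_I})(a)$$
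by Lemma \ref{formal}(i) and (F4), compatibly with the restriction maps.

The canonical map $F\to J^0=\bigoplus_IF_I\otimes\Z_{Y_I}$ is split injective at each index $J$, with cokernel $\bigoplus_{I\subsetneq J}F_I$. Iterating gives a functorial finite resolution $F\to J^\bullet$ by sums of the $\Z_{Y_I}$. The complex $H^a\Phi(Y,J^\bullet)(a)=E^a(J^\bullet)$ is a resolution of $E^a(F)$. So the spectral sequence of $J^\bullet$ gives $H^a\Phi(Y,F)(a)=E^a(F)$.

This module embeds in $E^a(J^0)=\bigoplus_IF_I\otimes\Omega^a(Y_I)$. For $S\subset Y_I^\circ$, restriction to $S$ is the $I$-th component followed by restriction of forms. Since $Y_I^\circ$ is dense in $Y_I$, the last claim follows.
\end{proof}

\begin{thm}\label{local}
Let $Y$ be small over $C$. There is a unique isomorphism of graded $\OO(Y)$-algebras
$$h:\bigoplus_i\tO^i(Y)\xrightarrow{\ \simeq\ }\bigoplus_iH^i(Y,\hO(i))$$
with $h(\dlog m)=\kappa(m)$ for all $m\in\M^{\gp}(Y)$. It identifies $d$ with the Bockstein map $\beta$ of the filtration of $\BB^+$. Moreover, the spectral sequence
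\begin{equation}\label{eps}
E_2^{aq}=H^a\Phi\big(Y,\textstyle\bigwedge^q\Mb_Y^{\gp}\big)(-q)\Rightarrow H^{a+q}(Y,\hO)
\end{equation}
of the canonical filtration of $\Psi_Y$ degenerates at $E_2$.
\end{thm}

\begin{proof}
The Kummer classes of a basis of $P^{\gp}$ define a map
$$\gamma:\bigoplus_q\textstyle\bigwedge^qP^{\gp}(-q)[-q]\to\Psi_Y .$$
By (F1), it induces the surjections $\bigwedge^qP^{\gp}\to\bigwedge^q\Mb_Y^{\gp}$ on cohomology sheaves. By Lemma \ref{cubical}, we get a map from a degenerate spectral sequence to \eqref{eps} that is surjective on $E_2$. So \eqref{eps} degenerates, and cup product gives a surjection
$$G^i:=\bigoplus_{a+q=i}\Omega^a(Y)\otimes\textstyle\bigwedge^qP^{\gp}\to H^i(Y,\hO(i)).$$

Let $S\subset Y_I^\circ$ be a connected affinoid open, and write $P^{\gp}=P_I^{\gp}\oplus N$. The analogue of $\gamma$ for $N$ is an isomorphism over $S$. This gives an algebra isomorphism
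$$h_S:\Omega^{i,\log}(S)=\bigoplus_{a+q=i}\Omega^a(S)\otimes\textstyle\bigwedge^qN\xrightarrow{\simeq}H^i(S,\hO(i)).$$
Since $\M^{\gp}(S)=\OO(S)^\times\oplus N$, (F4) shows that $h_S(\dlog m)=\kappa(m)$ for all $m$.

Now $\tO^i(Y)$ and $H^i(Y,\hO(i))$ are both quotients of $G^i$. Both embed in $\prod_S\Omega^{i,\log}(S)$: the first by Lemma \ref{strata}, the second by Lemma \ref{cubical} and the degeneration of \eqref{eps} for $Y$ and for $S$. The two resulting maps from $G^i$ to this product agree. This defines $h$. It respects the condensed structures, since $H^i(Y,\hO)$ is a finite extension of finite Banach $\OO(Y)$-modules.

Every function on $Y$ is a constant plus a unit. So $\OO(Y)$ and the $\dlog m$ generate the algebra $\tO^\bullet(Y)$, and $h$ is unique. The map $\beta$ is a $C$-linear derivation. It kills $\kappa(m)$, which lifts along $\Z_p(1)\to\fil^1\BB^+$. The Teichm\"uller map $u^\flat\mapsto[u^\flat]$ carries the extension $\varprojlim_p\OO^\times$ of $\OO^\times$ by $\Z_p(1)$ to the extension $(\BB^+/\fil^2)^\times$ of $\hO^\times$ by $\hO(1)$. Hence $\beta(u)=u\kappa(u)$ for units $u$, and $\beta h=hd$.
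\end{proof}

By uniqueness, $h$ is functorial, and it is Galois equivariant when $Y$ comes from $K$. With Lemma \ref{formal}(ii), we obtain for every log variety $X$ over $C$ the \emph{Hodge--Tate spectral sequence}
\begin{equation}\label{HT}
E_2^{ji}=H^j(X,\DB^i_X)(-i)\Rightarrow H^{i+j}(X,\hO).
\end{equation}

\subsection{Descent for log forms}

\begin{thm}\label{descent}
For $Y$ small over $L$, we have $\rg(Y_{\eh},\Omega^i_{\eh})=\tO^i(Y)$.
\end{thm}

\begin{proof}
First let $L=C$, and ignore the condensed structures. Call a small $U\to Y$ \emph{adapted} if each coordinate of $Y$ becomes zero or a unit times a monomial on $U$. By Lemma \ref{resolution}(ii) and Verdier's theorem, it suffices to show that $\tO^i(Y)\to\tO^i(U_\bullet)$ is a quasi-isomorphism for hypercoverings by finite unions of adapted affinoids.

By Theorem \ref{local}, the functor $\tO^i$ has a finite filtration whose graded pieces are twists of functors $H^a\Phi(-,F)$, with $F$ cubical on $Y$. Cubical diagrams pull back to cubical diagrams on an adapted $U$. Using Lemma \ref{cubical} and the resolution $F\to J^\bullet$, we reduce to proving descent along $U_\bullet$ for the functor
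$$U\mapsto H^a\Phi(U,\Z_{Y_I})(a)=H^a(U\times_YY_I,\hO(a)).$$
Here and in the next paragraph, closed subvarieties carry the trivial log structure.

We claim that for any union $Z$ of closed strata of $U$, the sheafification map
$$H^a(Z,\hO(a))\to\rg(Z_{\eh},\Omega^a_{\eh})$$
is a quasi-isomorphism. Both sides ignore nilpotents. For a single stratum, the claim is (F4) and Theorem \ref{guo}(i). Otherwise write $Z=Z_1\cup Z_2$, where each $Z_k$ contains fewer strata. The left side has a short exact Mayer--Vietoris sequence by Lemma \ref{cubical}. The right side has a Mayer--Vietoris triangle, because $Z_1,Z_2$ form an \'eh covering by monomorphisms. The claim follows by induction. Since $U_\bullet\times_YY_I$ is an \'eh hypercovering of $Y_I$, the claim gives the required descent.

It follows that over $C$ the augmented complex $\tO^i(Y)\to\tO^i(U_\bullet)$ is exact for every small hypercovering. It consists of Banach spaces, so it is also exact as a condensed complex. Over $K$, this complex becomes exact after $\otimes_KC$, by Lemma \ref{strata}. It is therefore exact, since $K$ is a direct summand of the Banach space $C$.
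\end{proof}

\begin{cor}\label{coherent}
{\rm(i)} For a log variety $X$ and a proper morphism $f:X\to T$ of underlying varieties, $Rf_*\DB_X^i$ has coherent cohomology on $T_{\et}$.

{\rm(ii)} For $X$ quasi-compact over $K$ and any $C\supset K$, we have $\rg(X_C,\DB^i)=\rg(X,\DB^i)\otimes_KC$.
\end{cor}

\begin{proof}
For (i), take $T$ affinoid and a proper monomial hypercovering $a:Y_\bullet\to X$. Theorem \ref{descent} gives $\DB_X^i=Ra_*\tO^i_{Y_\bullet}$, and Kiehl's finiteness theorem applies. For (ii), use a small hypercovering and Lemma \ref{strata}.
\end{proof}

\section{The cohomology of $\mathbb B_{\mathrm{dR}}^+$ and $\mathbb B_{\mathrm{dR}}$}

\subsection{The period map}

We recall the Beilinson $t$-structure on filtered complexes \cite[Theorem 5.4]{BMS2}. An object is connective if $\gr^a\in D^{\leq a}$ for all $a$, and coconnective if $\fil^a\in D^{\geq a}$ for all $a$. The connective cover $\tau_B^{\leq0}$ has graded pieces $\tau^{\leq a}\gr^a$. The heart consists of cochain complexes with the stupid filtration, and $H^0_B$ is the complex $(H^a\gr^a)_a$ with the Bockstein differential. Connective objects are stable under tensor products, so $\tau_B^{\leq0}$ preserves algebras. Algebras in the heart are commutative differential graded algebras; see also \cite[\S3.3]{Rak}.

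\begin{prop}\label{rho}
For $Y$ small over $K$, we have $\tau_B^{\leq0}\rg(Y,\BB^+)=\tO^\bullet(Y)$. The resulting functorial map of filtered algebras $\rho:\tO^\bullet(Y)\to\rg(Y,\BB^+)$ induces a $\G$-equivariant filtered quasi-isomorphism
$$\tO^\bullet(Y)\otimes_K\B\xrightarrow{\simeq}\rg(Y_C,\BB).$$
\end{prop}

\begin{proof}
By Theorem \ref{local}, $H^b(Y_C,\hO(a))=\tO^b(Y)\otimes_KC(a-b)$. For a Banach space $V$, Tate's theorem \cite{Tate} gives $\rg(\G,V\otimes_KC(j))=0$ for $j\neq0$, and $(V\otimes_KC)^{\G}=V$. Hence $\rg(Y,\hO(a))$ lies in $D^{\geq a}$, and its $H^a$ is $\tO^a(Y)$. (For smooth varieties, compare \cite[\S6]{Sch13}.)

The complete filtered complex $\rg(Y,\BB^+)$ is therefore coconnective. Its connective cover lies in the heart, and equals $(\tO^\bullet(Y),d)$ by Theorem \ref{local}.

On $\gr^r$, the source of the displayed map is $\bigoplus_a\tO^a(Y)\otimes_KC(r-a)[-a]$, and the map induces $h$ on cohomology. Both filtrations are complete and exhaustive, so the map is a filtered quasi-isomorphism.
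\end{proof}

Taking the limit over the small affinoids above an arbitrary affinoid log variety $U$, and using Lemma \ref{formal}(ii), we get a functorial map of filtered algebras
\begin{equation}\label{rhoU}
\rho:A_U:=\Omega^{\bullet,\log}(U)\to\rg_{\dR}(U)\to\rg(U,\BB^+).
\end{equation}

\subsection{Coefficients}

Let $X$ be a log variety over $K$. Let $\E$ be a vector bundle on $X$ with a finite filtration by subbundles and an integrable log connection satisfying Griffiths transversality. Put $\rg_{\dR}(X,\E)=\rg(X_{\eh},\E\otimes\Omega^\bullet_{\eh})$, with the tensor product filtration. We first attach a $\BB^+$-local system to $\E$.

Let $U\to X$ be an affinoid on which all $\gr^j\E$ are free, and let $N_U=\E(U)\otimes_{\OO(U)}A_U$ be the filtered de Rham complex. For a complete filtered $A_U$-module $D$, let
$$T(D)=N_U\widehat\otimes_{A_U}D$$
be the completed derived tensor product. The differential of $\gr N_U$ maps $\gr^j\E$ to $\gr^{j-1}\E\otimes\Omega^{1,\log}$. So $\gr N_U$ is a finite extension of the free $\gr A_U$-modules $\gr^j\E\otimes\gr A_U$, and $\gr T(D)$ is a finite extension of copies of $\gr D$ with shifted gradings. Checking on graded pieces, we see that $T$ commutes with limits. In the same way, $T(D)$ does not change if $U$ is replaced by an affinoid $U'\to U$ such that $D$ is an $A_{U'}$-module.

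By \eqref{rhoU}, we therefore get a sheaf of complete filtered complexes $V\mapsto T(\rg(V,\fil^\bullet\BB))$ on $X_{\proket}$. Let $V$ be log affinoid perfectoid over $U_C$. Then $\gr\rg(V,\BB)=\hO(V)[t^{\pm1}]$. So the associated graded of our sheaf on $V$ is a free module in degree $0$, of the same rank as $\E$, and it commutes with base change in $V$. By completeness, $\fil^0$ of this sheaf is a $\BB^+$-local system $\mathbb M^+$, and $\fil^r=t^r\mathbb M^+$. Put $\mathbb M=\mathbb M^+[1/t]$. For $\E=\OO_X$ we have $\mathbb M=\BB$. For log smooth $X$, this is the local system used in \cite{Shao}; see Remark \ref{agree}.

\begin{thm}\label{coeff}
There are natural $\G$-equivariant quasi-isomorphisms
\begin{align*}
\rg(X_C,\mathbb M)&\simeq\rg(X_{\eh},\E\otimes\Omega_{\eh}^\bullet\otimes_K\B),\\
\rg(X_C,\fil^r\mathbb M)&\simeq\fil^r(\rg_{\dR}(X,\E)\otimes_K\B),
\end{align*}
and the first one respects the filtrations. In particular, Theorem \ref{A} holds.
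\end{thm}

\begin{proof}
For $U$ as above, $\rg(U_C,\mathbb M)=T(\rg(U_C,\BB))$ as filtered complexes. This satisfies \'eh hyperdescent, by Lemma \ref{formal}(ii) and because $T$ commutes with limits. For $U=Y$ small, Proposition \ref{rho} identifies it with
$$T(\tO^\bullet(Y)\otimes_K\B)=\E(Y)\otimes_{\OO(Y)}\tO^\bullet(Y)\otimes_K\B,$$
where the equality is checked on graded pieces. The first formula follows by descent.

Choose a small hypercovering $Y_\bullet\to X$. The total complex of $\E\otimes\tO^\bullet(Y_\bullet)$ represents $\rg_{\dR}(X,\E)$. In each degree it is a countable product of Banach spaces, with a finite filtration split on each factor. Since $\otimes_K\B^+$ is exact and commutes with such products, the second formula follows.
\end{proof}

\begin{cor}\label{weights}
Let $X$ be quasi-compact over $K$. There is a natural decomposition
$$H^m(X_C,\hO)=\bigoplus_{i+j=m}H^j(X,\DB^i_X)\otimes_KC(-i).$$
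Let $e$ be an idempotent in the rational group algebra of a finite group acting on $X$. If $eH^m(X_C,\hO(k))\simeq V\otimes_KC$ equivariantly, for a Banach space $V$ with trivial Galois action, then $eH^{m-i}(X,\DB^i_X)=0$ for $i\neq k$.
\end{cor}

\begin{proof}
The decomposition is $\gr^0$ of Theorem \ref{A}. It embeds $eH^{m-i}(X,\DB_X^i)$ in the invariants of $V\otimes_KC(i-k)$, which vanish for $i\neq k$.
\end{proof}

\subsection{Comparison with the log de Rham complex}

\begin{lem}\label{toric}
Let $Q$ be a toric monoid and $J\subset Q$ an ideal. The reduced zero locus $Z\subset\Sp L\langle Q\rangle$ of $J$ satisfies condition {\rm(b)} of Theorem \ref{sharp}.
\end{lem}

\begin{proof}
By Corollary \ref{coherent}, we may take $L=\Q_p$ and $C=\mathbb C_p$, and it suffices to compare global sections over $C$. Extracting all roots of $Q$ gives a log affinoid perfectoid cover of $Z_C$ with group $\Gamma=\operatorname{Hom}(Q^{\gp},\widehat\Z(1))$ \cite[\S\S5.3, 6.1]{DLLZa}. Its ring has an orthonormal basis of monomials $T^a$, indexed by the $a\in Q_{\Q_{\geq0}}$ with no positive multiple in $J$.

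If $a\notin Q$, then $\Gamma$ acts on $\OO_CT^a$ by a nontrivial character of finite order, whose cohomology is killed by $p$. Hence Kummer classes give
$$H^i(Z_C,\hO(i))=\OO(Z_C)\otimes\textstyle\bigwedge^iQ^{\gp}=\Omega^{i,\log}(Z_C).$$
By Corollary \ref{weights}, $H^j(Z,\DB^i)=0$ for $j>0$. So the edge map $H^i(Z_C,\hO(i))\to H^0(Z_C,\DB^i)$ of \eqref{HT} is bijective. It is an $\OO(Z_C)$-algebra map sending $\kappa(a)$ to $\dlog a$, so it is the map in (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $x$ be a classical point. After \'etale localization and a finite extension of $L$, we may assume that $x$ is rational and that there is a chart $P=\Mb_x$. Let $y_1,\dots,y_e$ lift a basis of $\mathfrak m_x/(\mathfrak m_x^2+\alpha(P\setminus0)\OO)$. Then
\begin{equation}\label{fibre}
\dim\Omega_X^{1,\log}\otimes k(x)=e+\operatorname{rank}P^{\gp}.
\end{equation}

Assume (a). By coherence, it suffices to prove (b) near each such $x$. The chart and the units $1+y_j$ define, near $x$, a strict unramified map to $\Sp L\langle P\oplus\N^e\rangle$. So near $x$, the variety $X$ is cut out by an ideal $\mathcal I$ in an affinoid $X'$ \'etale over this target. By \eqref{fibre} and local freeness, the surjection $\Omega_{X'}^{1,\log}|_X\to\Omega_X^{1,\log}$ is an isomorphism near $x$. Thus $\mathcal I$ is stable under all log derivations.

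In $\widehat{\OO}_{X',x}=L[[P]][[y]]$, the Euler derivations of $P$ and the $y_j\partial/\partial y_j$ act on the monomials $T^ay^w$ with pairwise distinct systems of eigenvalues. Working modulo powers of the maximal ideal, we see that the completion of $\mathcal I$ contains every monomial occurring in one of its elements. Applying the $\partial/\partial y_j$, we see that it is generated by an ideal of $P$. By faithful flatness, the same holds for $\mathcal I$ near $x$. As $X$ is reduced, it is strictly \'etale near $x$ over a variety as in Lemma \ref{toric}. This gives (b).

Now assume (b) and pure log dimension $d$. The map $\OO_X\to\mathcal H^0\DB_X^0$ kills nilpotents, so $X$ is reduced. We claim that every $(d+1)$-form on an affinoid open $U$ is negligible. Let $S\to U$ be strict, with $S$ connected and smooth hollow, and let $r$ be the rank of $\Mb_S^{\gp}$. Let $V$ be the reduced Zariski closure of the image, and let $V'\subset V$ be the open locus where $V$ is smooth and the rank is $r$. The preimage of $V'$ is dense in $S$. The vector bundle $\Omega_{V'}^{1,\log}$ has rank $\dim V'+r\leq d$, which proves the claim.

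By (b), it follows that $\Omega_X^{d+1,\log}=0$, so \eqref{fibre} is at most $d$. On the other hand, $e$ is the embedding dimension at $x$ of the zero locus of $P\setminus0$, which has dimension $d-\operatorname{rank}P^{\gp}$. So \eqref{fibre} equals $d$ at every classical point. As $X$ is reduced, (a) follows.

Finally, by Theorem \ref{A}, the graded pieces of the map in the last assertion are direct sums of shifts of the maps $\Omega^{i,\log}(U)\to\rg(U,\DB^i)$, tensored with twists of $C$. This proves the last assertion.
\end{proof}

\begin{rem}\label{diagonal}
Give $\mathbb D^1$ the chart $\N^2\to\OO$ sending both generators to $x$, and let $\delta_1,\delta_2$ be their $\dlog$. Then $\Omega^{1,\log}=\OO\delta_1\oplus(\OO/x)(\delta_1-\delta_2)$ and $\Omega^{2,\log}=\OO/x$. The torsion forms are detected at the origin, so no nonzero form is negligible. Thus (b) holds by Theorem \ref{descent}, while (a) fails.
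\end{rem}

\begin{rem}\label{agree}
Let $U$ be a log smooth affinoid over $K$. By Theorem \ref{sharp}, the proof of Proposition \ref{rho} applies to $U$, so $A_U=\tau_B^{\leq0}\rg(U,\BB^+)$. The Poincar\'e lemma \cite[Corollary 2.4.2]{DLLZb} gives another filtered algebra map $A_U\to\rg(U,\BB^+)$. It factors uniquely through a differential graded endomorphism of $A_U$ that is the identity in degree $0$. This endomorphism is the identity on the dense locus where the log structure is trivial, hence everywhere. So the two period maps agree. Applying $T$ to the Poincar\'e resolution then gives $\mathbb M^+=\fil^0(\E\otimes\OO\mathbb B_{\dR,\log})^{\nabla=0}$. Thus Theorem \ref{coeff} contains \cite[Theorem 4.6]{Shao}.
\end{rem}

\section{Logarithmic $B_{\mathrm{dR}}^+$-cohomology and degeneration}

In this section the base field is $C$.

\subsection{Definition and comparison}

For $Y$ small, put $\mathcal D(Y)=L\eta_t\rg(Y,\BB^+)$. As a filtered complex, it is $\tau_B^{\leq0}$ of the $t$-adic filtration \cite[Proposition 5.8]{BMS2}. It is complete, with $\gr^r\mathcal D(Y)=\tau^{\leq r}\rg(Y,\hO(r))$. By Theorems \ref{local} and \ref{descent}, it satisfies descent for small hypercoverings.

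\begin{defn}
We write $X\mapsto\rg_{\B^+}(X)$ for the \'eh hypersheaf extending $\mathcal D$.
\end{defn}

For a log smooth affinoid $U$, the groups $H^j(U,\DB^i)$ vanish for $j>0$. So $L\eta_t\rg(U,\BB^+)\to\rg_{\B^+}(U)$ is an isomorphism on graded pieces, and we recover the theory of \cite{Shao}.

\begin{prop}\label{bdr}
{\rm(i)} The complex $\rg_{\B^+}(X)$ is derived $t$-complete, and $\rg_{\B^+}(X)/t=\rg_{\dR}(X)$.

{\rm(ii)} If $X=X_{0,C}$, then $\rg_{\B^+}(X)=\rg_{\dR}(X_0)\otimes_K\B^+$ as filtered complexes, compatibly with Theorem \ref{A}.

{\rm(iii)} If $X$ is proper, then $H^m_{\B^+}(X)$ is finitely generated. There is a filtered isomorphism $H^m_{\B^+}(X)[1/t]\simeq H^m_{\ket}(X,\Q_p)\otimes\B$, where $H^m_{\B^+}(X)$ has the image filtration.
\end{prop}

\begin{proof}
(i) The filtration is complete and its graded pieces are $C$-linear, which gives $t$-completeness. The reduction of $L\eta_t$ modulo $t$ is the Bockstein complex \cite[Proposition 6.12]{BMS1}. By Theorem \ref{local}, $\mathcal D(Y)/t=\tO^\bullet(Y)$.

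(ii) For $Y$ small over $X_0$, the filtered complex $\tO^\bullet(Y)\otimes_K\B^+$ has $\gr^r=\bigoplus_{a\leq r}\tO^a(Y)\otimes C(r-a)[-a]$. It is thus connective, and $\rho$ identifies it with $\mathcal D(Y_C)$. Globalize as in Theorem \ref{coeff}.

(iii) Finite generation follows from (i) and Corollary \ref{coherent}. The cone of $\fil^r\mathcal D(Y)\to\rg(Y,t^r\BB^+)$ lies in $D^{>r}$, and this property passes to limits. By Lemma \ref{formal}(iii), we obtain maps
$$H^m(\fil^r\rg_{\B^+}(X))\to H^m_{\ket}(X,\Q_p)\otimes t^r\B^+$$
which are bijective for $r\geq m$. The cohomology of $\fil^0/\fil^r$ is killed by a power of $t$, so we get an isomorphism after inverting $t$. The same maps identify $\sum_rt^{s-r}\fil^rH^m_{\B^+}(X)$ with $H^m_{\ket}(X,\Q_p)\otimes t^s\B^+$.
\end{proof}

\subsection{Degeneration of the Hodge--Tate spectral sequence}

We transport Hodge cohomology along two proper maps, using the following lemma.

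\begin{lem}\label{transfer}
Let $W$ be a log variety and $f:W\to X$ a proper map of underlying varieties. Let a finite group act on $W$ over $X$, let $e$ be an idempotent of its rational group algebra, and let $n\geq0$. Suppose that every object of $X_{\eh}$ is covered by affinoids $U$ with the following property:

\begin{quote}
There are an affinoid $U_0$ over $\Q_p$ and an \'etale map $U\to U_{0,C}$ such that $W_U$, with its log structure and group action, is pulled back from a proper $W_0\to U_0$. For all $i\in\Z$, the Galois module $eH^{i+n}(W_{0,\mathbb C_p},\hO(i))$ has the form $V\otimes\mathbb C_p$, with $V$ a Banach space with trivial action.
\end{quote}

\noindent Then $eRf_*\Omega^i_{\eh}=\mathcal H^i[-n]$, where $\mathcal H^i$ is the \'eh sheafification of $U\mapsto eH^{i+n}(W_U,\hO(i))$.
\end{lem}

\begin{proof}
By Corollary \ref{weights}, $eH^j(W_0,\DB^i)=0$ for $j\neq n$. By Corollary \ref{coherent}, this persists after base change to $C$ and then to $U$. So \eqref{HT} gives $eH^n(W_U,\DB^i)=eH^{i+n}(W_U,\hO(i))$, functorially in such $U$. Now sheafify.
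\end{proof}

\subsubsection{Subdivisions}

\begin{prop}\label{subdiv}
For $X$ quasi-compact, there is a proper morphism of log varieties $f:X'\to X$ such that:

{\rm(i)} $\Mb_{X'}$ has global sections $\bar m_1,\dots,\bar m_n$, any local lifts of which define a chart $\N^n\to\M_{X'}$;

{\rm(ii)} $Rf_*\Psi_{X'}=\Psi_X$ and $Rf_*\Omega^i_{\eh}=\Omega^i_{\eh}$.
\end{prop}

\begin{proof}
Choose a finite \'etale cover of $X$ with toric charts. Let $\mathcal S$ be the set of their dual cones and all their faces. Every quasi-compact Artin fan has a projective subdivision with a strict map to some $[\mathbb A^n/\mathbb G_m^n]$ \cite[Proposition 1.3.1 and \S4]{ACMW}. Apply this to the open substack of the stack of fs log structures covered by our charts. For each $\sigma\in\mathcal S$, we get a regular subdivision $\Sigma_\sigma$ with a strictly convex integral support function. We also get a labelling of the rays by $1,\dots,n$ which is injective on each cone. These data are compatible with all isomorphisms of a member of $\mathcal S$ onto a face of a member of $\mathcal S$.

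On a chart, let $X'$ be the pullback of the toric morphism $T_{\Sigma_\sigma}\to T_\sigma$. It represents those morphisms to $X$ which, at each geometric point, map the cone of the source into a cone of the subdivision. So it does not depend on the chart. The support functions give compatible relatively ample line bundles, so the local pieces descend to $X$, as in \cite[\S3.1]{Shao26}. Let $\bar m_c$ be the piecewise linear function equal to $1$ on the primitive ray generators labelled $c$, and to $0$ on the others. This gives (i).

For the algebraic morphism $T_{\Sigma_\sigma}\to T_\sigma$, the first formula of (ii) follows from the Fujiwara--Kato invariance of Kummer \'etale cohomology under log blow-ups \cite[Theorem 6.2]{Ill}. It passes to the analytification by (F1), its algebraic counterpart, and the proper comparison theorem \cite[Theorem 3.7.2]{Hub}. It passes to $X$ by (F1) and (F2).

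In particular, $\rg(X'_U,\hO)=\rg(U,\hO)$. Now apply Lemma \ref{transfer} with $e=1$ and shift $0$. We use the small affinoids of Lemma \ref{resolution}(ii) for the chosen charts, with $U_0=\mathbb D^d_\phi$ and $W_0=U_0\times_{T_\sigma}T_{\Sigma_\sigma}$. The hypothesis holds by the same invariance for $W_0\to U_0$ and by Theorem \ref{local}.
\end{proof}

\subsubsection{Conic bundles}

Suppose now that $X$ is quasi-compact and has sections $\bar m_1,\dots,\bar m_n$ as in Proposition \ref{subdiv}(i). For $I\subset\{1,\dots,n\}$, let $X^I$ be the same variety with the log structure generated by the lifts of the $\bar m_c$, $c\in I$.

Fix $c$. For a local lift $m$ of $\bar m_c$, consider the conic
$$\overline Q_c=\{uv=\alpha(m)z^2\}\subset\mathbb P^2_X .$$
When $m$ is replaced by $\lambda m$ with $\lambda\in\OO^\times$, replace $u$ by $\lambda u$. The conics glue to a proper map $q_c:\overline Q_c\to X$. The divisor $\partial_c=\{z=0\}$ is the disjoint union of the sections $\sigma_1=(1:0:0)$ and $\sigma_2=(0:1:0)$, which lie in the smooth locus of $q_c$. Let $j_c$ be the inclusion of its complement.

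The next proof adapts the classical description of the Picard group of a degenerating Tate curve.

\begin{lem}\label{conic}
There is a canonical isomorphism of constructible systems
$$\Psi_{X^{\{c\}}}[-1]\oplus\Z_p(-1)[-2]\xrightarrow{\simeq}Rq_{c*}j_{c!}\Z_p .$$
\end{lem}

\begin{proof}
We drop the index $c$, and write $\M$ and $\Psi$ for the objects attached to $X^{\{c\}}$. Put $\mathcal G=\ker(\OO_{\overline Q}^\times\to\OO_\partial^\times)$. For $N$ a power of $p$, there is an exact sequence of \'etale sheaves
$$0\to j_!\mu_N\to\mathcal G\xrightarrow{N}\mathcal G\to0 .$$
Since $q_*\OO=\OO$, we have $q_*\mathcal G=0$. This gives a canonical map $R^1q_*\mathcal G[-1]\to Rq_*\mathcal G$. The sheaf $R^1q_*\mathcal G$ classifies line bundles with a generator along each of $\sigma_1$ and $\sigma_2$.

Use the affine coordinates $u,v$ obtained by setting $z=1$. Then $u$ has a simple pole along $\sigma_1$, and $v$ has one along $\sigma_2$. For $\lambda\in\OO^\times$ and a lift $m$, put
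$$\ell(\lambda)=(\OO;\lambda,1),\qquad \ell(m)=(\OO(\sigma_1-\sigma_2);u,v^{-1}),\qquad b=(\OO(\sigma_2);1,v).$$
The gluing rule gives $\ell(\lambda m)=\ell(\lambda)\ell(m)$, and $b$ does not depend on $m$. Where $\alpha(m)$ is a unit, $u$ generates $\OO(\sigma_1-\sigma_2)$, so $\ell(m)=(\OO;1,\alpha(m)^{-1})=\ell(\alpha(m))$. Hence $\ell$ and $b$ define a homomorphism $\M^{\gp}\oplus\Z\to R^1q_*\mathcal G$, and so a map
$$(\M^{\gp}\oplus\Z)[-1]\to Rq_*\mathcal G .$$
Take the fibers of multiplication by $N$. Since $\Mb^{\gp}$ has rank at most one, the log Kummer sequence and (F1) identify the fiber on $\M^{\gp}$ with $R\epsilon_*\mu_N$. We obtain maps
$$R\epsilon_*\mu_N[-1]\oplus\Z/N[-2]\to Rq_*j_!\mu_N,$$
compatible in $N$ and with base change.

By (F1) and (F2), it suffices to show that they are isomorphisms for $X=\Sp C$. There the whole construction is the analytification of an algebraic one, and we can compute on the algebraic conic. The only nonzero cohomology group of $\mathcal G$ is $H^1$, which is an extension of $\operatorname{Pic}(\overline Q)$ by $\ell(C^\times)\simeq C^\times$.

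If $\alpha(m)\neq0$, then $\M^{\gp}=C^\times$, and $b$ generates $\operatorname{Pic}(\overline Q)=\Z$. If $\alpha(m)=0$, then $\M^{\gp}=C^\times\oplus\Z m$. The conic is then a pair of lines, and $\ell(m)$ and $b$ have bidegrees $(1,-1)$ and $(0,1)$, which form a basis of $\operatorname{Pic}(\overline Q)=\Z^2$. In both cases $\M^{\gp}\oplus\Z\to H^1(\overline Q,\mathcal G)$ is bijective.
\end{proof}

Let $q:\overline Q\to X$ be the fiber product of the $\overline Q_c$. Let $\partial$ be the sum of the pullbacks of the $\partial_c$, and $j$ the inclusion of its complement. Let $W$ be the union of two copies of $\overline Q$ along $\partial$, that is, the finite cover with algebra $\OO_{\overline Q}\times_{\OO_\partial}\OO_{\overline Q}$. Give $W$ the trivial log structure, and let $w:W\to X$ be the projection. A superscript $-$ denotes the anti-invariant part for the involution exchanging the two copies. Put $k_I=n-|I|$.

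\begin{prop}\label{summand}
We have
\begin{align*}
\rg(W,\hO)^-&\simeq\bigoplus_I\rg(X^I,\hO)(-k_I)[-n-k_I],\\
\rg(W,\DB^i_W)^-&\simeq\bigoplus_I\rg(X^I,\DB_{X^I}^{i-k_I})[-n].
\end{align*}
\end{prop}

\begin{proof}
By (F1), cup product gives $\Psi_{X^I}=\bigotimes_{c\in I}\Psi_{X^{\{c\}}}$. We also have $Rq_*j_!\Z_p=\bigotimes_cRq_{c*}j_{c!}\Z_p$: by (F2) this can be checked on classical fibers, where it is the algebraic K\"unneth formula. So Lemma \ref{conic} gives
$$Rq_*j_!\Z_p=\bigoplus_I\Psi_{X^I}(-k_I)[-n-k_I].$$
The direct image of $\Z$ from $W$ to $\overline Q$ is $\Z\times_{\Z_\partial}\Z$. It receives the map $a\mapsto(a,-a)$ from $j_!\Z$, and it maps to $j_!\Z$ by the difference. The two composites are $2$ and $1$ minus the involution. By Lemma \ref{formal}(i),
\begin{equation}\label{WU}
\rg(W_U,\hO)^-=\bigoplus_I\rg(U^I,\hO)(-k_I)[-n-k_I],
\end{equation}
functorially in quasi-compact $U\to X$. Taking $U=X$ gives the first formula.

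By Lemma \ref{resolution}(ii), every object of $X_{\eh}$ is covered by small affinoids $U\to\mathbb D^d_\phi$ whose chart $\N^n\to\M_U$ consists of lifts of the $\bar m_c$. Then $W_U$ is pulled back from the same construction $W_0$ over $U_0=\mathbb D^d_{\phi,\Q_p}$. For $U_0$, the isomorphism \eqref{WU} is Galois equivariant, since it is canonical. Each $U_0^I$ is small, so Theorem \ref{local} gives
$$H^{i+n}(W_{0,\mathbb C_p},\hO(i))^-=\bigoplus_I\tO^{i-k_I}(U_0^I)\otimes\mathbb C_p .$$
Thus Lemma \ref{transfer} applies. By \eqref{WU} and Theorem \ref{local}, it gives $(Rw_*\Omega^i_{\eh})^-=\bigoplus_I\Omega_{\eh,X^I}^{i-k_I}[-n]$. Taking global sections gives the second formula.
\end{proof}

\subsubsection{Proof of Theorem \ref{B}}

For a proper log variety $X$, put
$$b_m(X)=\dim_{\Q_p}H^m_{\ket}(X,\Q_p),\qquad h_m(X)=\sum_{i+j=m}\dim_CH^j(X,\DB_X^i).$$
These numbers are finite. By Lemma \ref{formal}(iii), \eqref{HT} is the spectral sequence in (ii). So $b_m(X)\leq h_m(X)$, with equality for all $m$ if and only if it degenerates.

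By Proposition \ref{subdiv}(ii), $b_m(X)=b_m(X')$ and $h_m(X)=h_m(X')$. To prove equality we may therefore assume that $X$ satisfies Proposition \ref{subdiv}(i). The variety $W$ is then proper with trivial log structure. By Theorem \ref{guo}(ii), its Hodge--Tate spectral sequence degenerates, and hence so does the anti-invariant part. By Proposition \ref{summand},
$$\sum_I\big(h_{m-k_I}(X^I)-b_{m-k_I}(X^I)\big)=0\qquad\text{for all }m.$$
Every term is nonnegative, and the term for $I=\{1,\dots,n\}$ is $h_m(X)-b_m(X)$. This proves (ii).

Return to an arbitrary proper $X$. Proposition \ref{bdr} and the Hodge--de Rham spectral sequence give
$$b_m(X)=\operatorname{rank}H^m_{\B^+}(X)\leq\dim_CH^m_{\B^+}(X)/t\leq\dim_CH^m_{\dR}(X)\leq h_m(X).$$
By (ii), all three inequalities are equalities. The first shows that $H^m_{\B^+}(X)$ is free. The second shows that the injection $H^m_{\B^+}(X)/t\to H^m_{\dR}(X)$ is bijective. The third is (i). The comparison isomorphism and (iii) follow from Proposition \ref{bdr}(ii) and (iii). \qed

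\end{document}
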